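\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[A short proof of quantitative statistical stability]{A short proof of quantitative statistical stability for irrational rotations and circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo and Sorrentino proved that the invariant measure of a Diophantine rotation is H\"older stable under all uniformly small measurable perturbations. We prove their theorem using only Fubini's theorem and the pigeonhole principle. No Birkhoff average or discrepancy estimate is needed: the density of one finite piece of orbit is enough. The proof gives the endpoint exponent with an explicit constant, and it gives the optimal modulus of continuity, up to absolute constants, for every irrational rotation. The statements for smooth diffeomorphisms and their discretizations follow by the usual conjugation.
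\end{abstract}

\maketitle

\section{Introduction}

Invariant measures describe how the orbits of a map are distributed in the long run. Since a map is seldom known or computed exactly, one wants to know how far these measures can move when the map is slightly changed. A system is called \emph{statistically stable} if they move little, and a bound on their displacement is a \emph{quantitative} stability result.

\medskip

We consider the rotation $R_\alpha(x)=x+\alpha$ of $\Sone=\mathbb R/\mathbb Z$, with $\alpha$ irrational, and the Lebesgue measure $m$. Let $T_\delta$ be any Borel map at uniform distance at most $\delta$ from $R_\alpha$, and let $\mu_\delta$ be any invariant probability measure of $T_\delta$. The main theorem of Galatolo and Sorrentino \cite[Theorem 14]{GS} states that, if $\alpha$ has finite Diophantine type $\gamma(\alpha)$, then in the Wasserstein norm
\begin{equation}\label{eq:GS}
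\|\mu_\delta-m\|_W=O(\delta^{\ell})\qquad\text{for every }\ \ell<\frac1{\gamma(\alpha)+1}.
\end{equation}

The proofs of such estimates that we know of all pass through a rate of convergence in the ergodic theorem. In \cite{GS}, the Ces\`aro averages of the perturbed and unperturbed transfer operators are compared. The rate then comes from Koksma's inequality and from the discrepancy bound for the sequence $(k\alpha)$, which rests on the Erd\H{o}s--Tur\'an inequality (see \cite{KN}). Sorrentino, Zhang and Zhu \cite[Theorem 3.3]{SZZ} carried this scheme over to linear flows on tori. Tu, Zhang and Zhu \cite[Theorem 1.6]{TZZ} used sharp rates for Birkhoff averages, obtained by Littlewood--Paley decomposition, to reach the exponent $1/(\tau+1)$ for flows of Diophantine exponent $\tau$, with a logarithmic loss when $\tau=1$.

\medskip

Here we show that no such rate is needed. The results are as follows.

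\begin{enumerate}
\item A self-contained proof of \eqref{eq:GS} under the hypotheses of \cite{GS}, with the endpoint exponent and an explicit constant; see Theorem \ref{thm:main}. The whole argument consists of Lemmas \ref{lem:key} and \ref{lem:dense} and the choice of one parameter.
\item The optimal modulus of continuity, up to absolute constants, for every irrational $\alpha$ and at every scale $\delta$; see Proposition \ref{prop:sharp}.
\item The corresponding bounds for smooth circle diffeomorphisms and their discretizations; see Theorem \ref{thm:diff} and Corollary \ref{cor:disc}. As in \cite{GS}, these are reduced to rotations by the Herman--Yoccoz theorem, which is not used in items 1 and 2.
\end{enumerate}
The linear response results of \cite{GS} are a separate matter, which we do not discuss.

\medskip

The method is to translate the observable instead of averaging it along orbits. If $f$ is $1$-Lipschitz, then so is $F(t)=\int f(x+t)\,d\mu_\delta(x)$, and $F$ changes by at most $\delta$ when $\alpha$ is added to $t$. So $F$ is nearly constant as soon as a short piece of the orbit of $0$ is nearly dense. Its value at $0$ is $\int f\,d\mu_\delta$ and its mean is $\int f\,dm$, hence these two numbers are close.

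The ingredients are classical. Lemma \ref{lem:key} is a quantitative form of the textbook proof that a minimal group rotation preserves only the Haar measure (see \cite[Chapter 6]{W}). Adding up errors along powers of a generator is familiar from Poincar\'e inequalities on groups (see \cite{DS}). Lemma \ref{lem:dense} is Dirichlet's theorem followed by the standard comparison of $k\alpha$ with $kp/q$. This comparison is used for Kronecker's theorem in \cite[Chapter XXIII]{HW}, and it also underlies the Denjoy--Koksma inequality \cite[Chapter VI]{H}. Our contribution is the observation that these two facts suffice. The endpoint exponent is a by-product, which could also be reached by inserting sharper ergodic estimates into the scheme of \cite{GS}.

\medskip

\noindent\textbf{Organization of the article.} Section \ref{sec:rot} deals with rotations: the basic estimate is in subsection \ref{sec:weak}, the main theorem in subsection \ref{sec:upper}, and its optimality in subsection \ref{sec:lower}. Section \ref{sec:diff} treats diffeomorphisms, and Section \ref{sec:disc} discretizations.

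\section{Statistical stability of rotations}\label{sec:rot}

We write $\|x\|$ for the distance from $x$ to the nearest integer, so that $\|x-y\|$ is the distance on $\Sone$. A set is \emph{$\varepsilon$-dense} if every point is at distance at most $\varepsilon$ from one of its elements. Invariant measures are always Borel probability measures.

\subsection{The basic estimate and weak stability}\label{sec:weak}

\begin{definition}
The Wasserstein distance between two probability measures $\mu,\nu$ on $\Sone$ is
\[
\|\mu-\nu\|_W:=\sup_{\Lip(f)\le 1}\Big|\int f\,d\mu-\int f\,d\nu\Big|.
\]
\end{definition}

Subtracting $f(0)$, we may assume $|f|\le\frac12$. Thus $\|\mu-\nu\|_W\le 1$, and the further constraint $|f|\le1$ imposed in \cite{GS} does not change the supremum.

Throughout this section $\alpha$ is irrational, $T_\delta:\Sone\to\Sone$ is a Borel map with
\begin{equation}\label{eq:close}
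\sup_{x\in\Sone}\|T_\delta(x)-x-\alpha\|\le\delta,
\end{equation}
and $\mu_\delta$ is an invariant measure of $T_\delta$. We begin with the qualitative statement \cite[Theorem 2]{GS}.

\begin{theorem}[Weak stability]\label{thm:weak}
We have $\|\mu_\delta-m\|_W\to0$ as $\delta\to0$.
\end{theorem}

All our upper bounds come from the next lemma.

\begin{lemma}\label{lem:key}
If the set $\{k\alpha: k\in\mathbb Z,\ |k|\le n\}$ is $\varepsilon$-dense in $\Sone$, then
\[
\|\mu_\delta-m\|_W\le n\delta+\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\Lip(f)\le1$ and set
\[
F(t):=\int f(x+t)\,d\mu_\delta(x).
\]
Then $\Lip(F)\le1$, $F(0)=\int f\,d\mu_\delta$, and $\int F\,dm=\int f\,dm$ by Fubini's theorem. By the invariance of $\mu_\delta$ and \eqref{eq:close}, for every $t$,
\[
|F(t+\alpha)-F(t)|=\Big|\int\big[f(x+\alpha+t)-f(T_\delta(x)+t)\big]\,d\mu_\delta(x)\Big|\le\delta .
\]
Given $t$, choose $|k|\le n$ with $\|t-k\alpha\|\le\varepsilon$. Then
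\[
|F(0)-F(t)|\le|F(0)-F(k\alpha)|+|F(k\alpha)-F(t)|\le n\delta+\varepsilon .
\]
Integrating in $t$ gives $|\int f\,d\mu_\delta-\int f\,dm|\le n\delta+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The multiples of $\alpha$ are dense, so for each $\varepsilon>0$ the lemma applies with some $n$ independent of $\delta$. Hence $\limsup_{\delta\to0}\|\mu_\delta-m\|_W\le\varepsilon$.
\end{proof}

\subsection{Quantitative stability, upper bounds}\label{sec:upper}

\begin{definition}
For $c,\tau>0$, we write $\alpha\in\mathcal D(c,\tau)$ if $\|k\alpha\|\ge ck^{-\tau}$ for all integers $k\ge1$. The Diophantine type of $\alpha$ is
\[
\gamma(\alpha):=\sup\big\{\gamma\ge0:\ \liminf_{k\to\infty}k^\gamma\|k\alpha\|=0\big\}.
\]
\end{definition}

\begin{theorem}[Quantitative stability]\label{thm:main}
If $\alpha\in\mathcal D(c,\tau)$, then for every $\delta\ge0$
\[
\|\mu_\delta-m\|_W\le\big(1+c^{-1/\tau}\big)\,\delta^{\frac1{\tau+1}}.
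\]
In particular, \eqref{eq:GS} holds whenever $\gamma(\alpha)<\infty$.
\end{theorem}

To apply Lemma \ref{lem:key} we need a short and dense piece of orbit.

\begin{lemma}\label{lem:dense}
For every real $Q\ge1$ there is an integer $q\ge 1$ such that $\|q\alpha\|<1/Q$ and the set $\{k\alpha:|k|\le Q\}$ is $\frac1q$-dense.
\end{lemma}

\begin{proof}
The points $0,\alpha,\dots,\lfloor Q\rfloor\alpha$ of $\Sone$ number more than $Q$, so two of them are at distance less than $1/Q$. This gives integers $p$ and $1\le q\le Q$ with $|q\alpha-p|<1/Q$. Dividing by their greatest common divisor, we may assume that they are coprime.

The points $kp/q$ with $|k|\le q/2$ then run through all multiples of $1/q$ modulo $1$, so they are $\frac1{2q}$-dense. For these $k$ we also have $|k\alpha-kp/q|\le\frac1{2Q}\le\frac1{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q\ge1$ and take $q$ from Lemma \ref{lem:dense}. Since $cq^{-\tau}\le\|q\alpha\|<1/Q$, Lemma \ref{lem:key} gives
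\[
\|\mu_\delta-m\|_W\le Q\delta+\frac1q\le Q\delta+(cQ)^{-1/\tau}.
\]
For $0<\delta\le1$, the choice $Q=\delta^{-\tau/(\tau+1)}$ yields the stated bound. For $\delta=0$ let $Q\to\infty$, and for $\delta>1$ the bound is trivial.

Finally, given $\ell<1/(\gamma(\alpha)+1)$, choose $\tau>\gamma(\alpha)$ with $\ell\le1/(\tau+1)$. The numbers $k^\tau\|k\alpha\|$ are positive and have a positive lower limit. Hence $\alpha\in\mathcal D(c,\tau)$ for some $c>0$, and \eqref{eq:GS} follows.
\end{proof}

\begin{remark}
The argument also applies to flows on $\mathbb T^d$, $d\ge2$. Suppose that $|k\cdot\omega|\ge c|k|^{-\tau}$ for all $k\in\mathbb Z^d\setminus\{0\}$. It is known that, for some $C$ and all $0<\varepsilon<1$, the segment $\{s\omega:0\le s\le C\varepsilon^{-\tau}\}$ is $\varepsilon$-dense (see \cite[Theorem D]{BGW} and \cite[Remark 4.1]{BBB}). Let $\mu$ be invariant under the flow $\phi^s$ of a Lipschitz vector field $V$ with $\sup|V-\omega|\le\delta$. For $s\ge0$, the point $\phi^s(x)$ is within $s\delta$ of $x+s\omega$, so the function $F$ built from $\mu$ satisfies $|F(s\omega)-F(0)|\le s\delta$. As in Lemma \ref{lem:key}, we get $\|\mu-m\|_W\le C\varepsilon^{-\tau}\delta+\varepsilon$. Taking $\varepsilon=\delta^{1/(\tau+1)}$ recovers the upper bound of \cite[Theorem 1.6]{TZZ} and removes the logarithm at $\tau=1$.
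\end{remark}

\subsection{Quantitative stability, lower bounds}\label{sec:lower}

In \cite[Proposition 17]{GS}, rational approximations of $\alpha$ give lower bounds along a sequence $\delta_j\to0$. We now check that our two lemmas lose only a constant factor, for every $\alpha$ and at every scale. Let $S_\alpha(\delta)$ be the supremum of $\|\mu_\delta-m\|_W$ over all Borel maps satisfying \eqref{eq:close} and all their invariant measures. The lower bound is obtained by conjugating $R_\alpha$ with a map that commutes with a nearby rational rotation, a device going back to Anosov and Katok \cite{AK}.

\begin{proposition}\label{prop:sharp}
For every irrational $\alpha$ and every $0<\delta\le1$,
\[
\frac{\Delta}{8\pi}\le S_\alpha(\delta)\le4\Delta,\qquad\text{where }\ \Delta:=\max_{k\ge1}\frac{\delta}{k\delta+\|k\alpha\|}.
\]
The lower bound holds even if only analytic diffeomorphisms with rotation number $\alpha$ are allowed.
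\end{proposition}

\begin{proof}
Put $Q:=2\Delta/\delta$, so that $Q\ge2/(\delta+\|\alpha\|)>1$, and take $q$ from Lemma \ref{lem:dense}. Then
\[
\frac\delta\Delta\le q\delta+\|q\alpha\|<q\delta+\frac{\delta}{2\Delta},
\]
whence $1/q<2\Delta$. Lemma \ref{lem:key} gives $S_\alpha(\delta)\le Q\delta+1/q\le4\Delta$.

For the lower bound, let $k$ attain the maximum, and note that $k\Delta<1$ and $\Delta\|k\alpha\|\le\delta$. By the first inequality,
\[
g(x):=x+\frac{\Delta}{2\pi}\sin(2\pi kx)
\]
is an analytic diffeomorphism of $\Sone$. The map $T_\delta:=g\circ R_\alpha\circ g^{-1}$ preserves $\mu_\delta:=g_*m$. It satisfies \eqref{eq:close}, because
\[
\|T_\delta(g(x))-g(x)-\alpha\|\le\frac{\Delta}{2\pi}\big|\sin(2\pi k(x+\alpha))-\sin(2\pi kx)\big|\le\Delta\|k\alpha\|\le\delta .
\]
Take $f(x):=-\cos(2\pi kx)/(2\pi k)$. Since $f'(x)=\sin(2\pi kx)$ and $|f''|\le2\pi k$, Taylor's formula gives
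\[
f(g(x))-f(x)\ge\frac{\Delta}{2\pi}\Big(1-\frac{k\Delta}2\Big)\sin^2(2\pi kx)\ge\frac{\Delta}{4\pi}\sin^2(2\pi kx).
\]
Integrating with respect to $m$, we obtain $\|\mu_\delta-m\|_W\ge\Delta/(8\pi)$.
\end{proof}

\begin{remark}
For $\delta=\|k\alpha\|/k$ we have $\Delta\ge1/(2k)$. So a bound $S_\alpha(\delta)\le C\delta^{1/(\tau+1)}$ on $(0,1]$ forces $\|k\alpha\|\ge(16\pi C)^{-\tau-1}k^{-\tau}$ for all $k\ge1$. Together with Theorem \ref{thm:main}, this shows that $R_\alpha$ is H\"older stable with exponent $1/(\tau+1)$ if and only if $\alpha\in\mathcal D(c,\tau)$ for some $c>0$.
\end{remark}

\section{From rotations to circle diffeomorphisms}\label{sec:diff}

We now recover \cite[Theorem 35]{GS}, with the endpoint exponent.\footnote{Theorem 35 and Corollary 37 of \cite{GS} are printed with $m$ in place of $\mu_0$. The proof given there shows that $\mu_0$ is meant.} The reduction to rotations is the one used in that paper.

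\begin{theorem}\label{thm:diff}
Let $T_0$ be an orientation preserving $C^\infty$ diffeomorphism of $\Sone$ with rotation number $\alpha\in\mathcal D(c,\tau)$, and let $\mu_0$ be its invariant measure. There is a constant $C$ such that, for every Borel map $T_\delta$ with $\sup_x\|T_\delta(x)-T_0(x)\|\le\delta$ and every invariant measure $\mu_\delta$ of $T_\delta$,
\[
\|\mu_\delta-\mu_0\|_W\le C\delta^{\frac1{\tau+1}}.
\]
In particular, $\|\mu_\delta-\mu_0\|_W=O(\delta^\ell)$ for every $\ell<1/(\gamma(\alpha)+1)$.
\end{theorem}

\begin{proof}
The Herman--Yoccoz theorem \cite{H,Y} states that, under these hypotheses on $T_0$, there is a $C^\infty$ diffeomorphism $h$ with $h\circ T_0=R_\alpha\circ h$. The map $h\circ T_\delta\circ h^{-1}$ preserves $h_*\mu_\delta$ and is within $\Lip(h)\,\delta$ of $R_\alpha$, so Theorem \ref{thm:main} applies to it. The case $\delta=0$ shows that $h_*\mu_0=m$. Therefore
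\begin{align*}
\|\mu_\delta-\mu_0\|_W&\le\Lip(h^{-1})\,\|h_*\mu_\delta-m\|_W\\
&\le\Lip(h^{-1})\big(1+c^{-1/\tau}\big)\big(\Lip(h)\,\delta\big)^{\frac1{\tau+1}}.
\end{align*}
The last assertion follows by taking $\tau$ close to $\gamma(\alpha)$, as before.
\end{proof}

\begin{remark}
The qualitative statement \cite[Theorem 33]{GS} follows from a standard compactness argument, without any conjugacy. If $T_0$ and $f$ are continuous, then
\[
\int(f\circ T_0-f)\,d\mu_\delta=\int(f\circ T_0-f\circ T_\delta)\,d\mu_\delta\longrightarrow0\qquad\text{as }\delta\to0,
\]
so every weak limit point of $\mu_\delta$ is $T_0$-invariant. Hence $\mu_\delta\to\mu_0$ weakly whenever $T_0$ is uniquely ergodic. This covers all orientation preserving circle homeomorphisms with irrational rotation number \cite[Chapter 6]{W}.
\end{remark}

\section{Stability under discretization}\label{sec:disc}

Following \cite{GS}, we model a computation with $N$ points of resolution by the map $P_N\circ T_0$, where $P_N(x)=\lfloor Nx\rfloor/N$.

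\begin{corollary}\label{cor:disc}
Let $T_0$, $\mu_0$ and $C$ be as in Theorem \ref{thm:diff}. For all $N\ge1$, every invariant measure $\nu_N$ of $P_N\circ T_0$ satisfies
\[
\|\nu_N-\mu_0\|_W\le CN^{-\frac1{\tau+1}}.
\]
\end{corollary}

\begin{proof}
The projection $P_N$ is Borel and moves each point by less than $1/N$. Apply Theorem \ref{thm:diff} with $\delta=1/N$.
\end{proof}

\end{document}
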